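# Exact limits on magnetic spin control in electron vortex states

Claude

*Autonomous unpublished manuscript*

**Abstract.** Magnetized apertures have been proposed as a way to create spinor vortices: eigenstates of the total angular momentum $J_z$ whose two spin components have different vortex orders. This paper determines what static magnetic fields can do, using the Dirac equation without a paraxial or weak-field approximation. Conservation of helicity is shown to be the only constraint: at any energy, every unitary transformation of forward beams that respects it can be approximated. The optimal fidelity between any two such beams follows in closed form. For the spinor vortex it is close to $1/2$ with a paraxial, longitudinally polarized input and equal to $1$ with a transversely polarized one, for which an explicit helical field is given. It is also shown that a small aperture of radius $\rho$ and field strength $B_0$ changes the spin by at most about $2|e|B_0\rho/k$, where $k$ is the momentum. At 200 keV, this limits the yield of a 2 T field confined to a diameter of 10 µm to less than $10^{-4}$.

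## Introduction

Vortex beams reached the electron microscope in 2010 [1,2] and have since grown into a field of their own [3]. The beams used in practice are scalar waves with a definite orbital angular momentum $L_z$. The Dirac equation conserves only the sum $J_z=L_z+S_z$ [4]. It admits eigenstates in which spin and vortex order are entangled, and the spin textures of twisted fermions are still actively studied [5].

Van Boxem, Verbeeck and Partoens [6] asked whether such states can be made in a transmission electron microscope (TEM). They found that the intrinsic relativistic coupling is too weak and that a scalar hologram cannot do it. They argued heuristically that a magnetized aperture could manipulate the spin components arbitrarily through the term $\boldsymbol\sigma\cdot\boldsymbol B$, and left its design open.

Other work has treated particular devices. These include magnetic gratings and interferometers [7], space-variant Wien filters, which also need an electric field [8], magnetic multipoles [9] and round lenses [10]. Most recently, spin mixing at solenoid edges was calculated to first order [11], and gratings followed by a field gradient were simulated [12]. These studies are paraxial, semiclassical, perturbative or numerical. To our knowledge, none determines what the class of all magnetic fields can achieve.

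Here we ask which beam transformations a static magnetic field can perform, and how large the field must be. The first question is answered completely, and the second by an explicit bound valid for every field shape. The model is the Dirac equation with $g=2$ and no electrostatic potential.

We set $\hbar=c=1$. The electron has charge $e$ and momentum $k=\sqrt{E^2-m^2}$.

## Magnetic apertures and electron vortices

### Mathematical solutions

By a *magnetic aperture* we mean any smooth, real, compactly supported vector potential $\boldsymbol A$, of any strength and thickness. Write $\boldsymbol\Pi=-i\nabla-e\boldsymbol A$ and $K=\boldsymbol\sigma\cdot\boldsymbol\Pi$. The stationary Dirac spinors are $(\psi,\,K\psi/(E+m))$, where

$$K^2\psi=(\boldsymbol\Pi^2-e\,\boldsymbol\sigma\cdot\boldsymbol B)\psi=k^2\psi. \tag{1}$$

A free beam is described by its angular spectrum $a(\boldsymbol\omega)$, a square-integrable two-spinor on the sphere of directions $\boldsymbol\omega=(\theta,\varphi)$. We call it a *forward beam* if it vanishes for $\omega_z\le0$.

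By standard scattering theory [13,14], each $a$ determines a unique solution of (1) with

$$\psi\simeq\frac{e^{ikr}\,(Sa)(\hat{\boldsymbol x})-e^{-ikr}\,a(-\hat{\boldsymbol x})}{r},\qquad r=|\boldsymbol x|\to\infty . \tag{2}$$

The scattering matrix $S$ is unitary, and for smooth $a$ the asymptotic form may be differentiated. The scaling $\boldsymbol A(\boldsymbol x)\to\nu\boldsymbol A(\nu\boldsymbol x)$, $k\to\nu k$ leaves $S$ unchanged.

### Helicity analysis

For a unit vector $\boldsymbol n$ with $n_z>0$, put $\zeta=(n_x+in_y)/(1+n_z)$. The eigenvectors of $\boldsymbol\sigma\cdot\boldsymbol n$ with eigenvalue $h=\pm1$ are

$$\xi_+=\frac{1}{\sqrt{1+|\zeta|^2}}\begin{pmatrix}1\\ \zeta\end{pmatrix},\qquad \xi_-=\frac{1}{\sqrt{1+|\zeta|^2}}\begin{pmatrix}-\bar\zeta\\ 1\end{pmatrix}. \tag{3}$$

A forward beam has helicity components $a_h=\xi_h(\boldsymbol\omega)^\dagger a$.

If $a$ has helicity $h$, then $(K-hk)\psi$ solves (1) with no incoming wave, so it vanishes. Hence $S$ commutes with $\boldsymbol\sigma\cdot\boldsymbol\omega$. This is the textbook conservation of helicity, which was applied to a round lens in [10]. Our first result is its converse.

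**Result 1.** *Let $U$ be a unitary operator on forward beams that commutes with $\boldsymbol\sigma\cdot\boldsymbol\omega$. For any $k>0$, any $\varepsilon>0$ and any finite set of forward beams $a^{(j)}$, there are a magnetic aperture and a real number $d$ such that*

$$\|Sa^{(j)}-T_dUa^{(j)}\|<\varepsilon\quad\text{for all }j,\qquad T_d=e^{ikd(1-\omega_z)} . \tag{4}$$

The factor $T_d$ moves the focus along the axis, and it commutes with $J_z$ and $\boldsymbol\sigma$. No postselection is involved. The nearest analogue we know is Ramm's theorem that a scalar scatterer can approximate any radiation pattern for one incident wave [15].

For a normalized input $a$ and target $b$, define the fidelity $F=|\langle T_db,Sa\rangle|^2$. Its supremum over all apertures and all $d$ is

$$F_{\rm opt}=\big(\|a_+\|\,\|b_+\|+\|a_-\|\,\|b_-\|\big)^2 . \tag{5}$$

The upper bound is the Cauchy–Schwarz inequality in each helicity. It is approached by choosing in (4) a $U$ that maps each $a_h$ onto a non-negative multiple of $b_h$ whenever $b_h\neq0$.

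The spinor vortices of [6] have components $e^{i\ell\varphi}J_\ell$ and $\pm e^{i(\ell+1)\varphi}J_{\ell+1}$, and $J_z=\ell+\frac12$. Superposed with a normalized profile $f(\theta)$, their angular spectrum is

$$b=\frac{f(\theta)e^{i\ell\varphi}}{\sqrt2}\begin{pmatrix}1\\ \mp ie^{i\varphi}\end{pmatrix},\qquad b_+=\frac{f\,e^{i\ell\varphi\mp i\theta/2}}{\sqrt2},\qquad b_-=\mp ie^{i\varphi}b_+ . \tag{6}$$

The two helicities have equal weight.

A spin-up input of convergence semi-angle $\alpha$ has $\|a_-\|\le\sin(\alpha/2)$, so that

$$F_{\rm opt}=\tfrac12+\|a_+\|\|a_-\|\le\tfrac12(1+\sin\alpha). \tag{7}$$

A thin annular beam approaches equality. The arbitrary manipulation suggested in [6] is therefore impossible.

For the same input, the spin-down part of the output inside the cone $\theta\le\alpha$ has norm at most $\sin(\alpha/2)\|a_+\|+\|a_-\|\le\alpha$. This holds for any number of field edges, so it also limits the resonant build-up suggested in [11].

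On the other hand, an $x$-polarized input with axially symmetric intensity has $\|a_+\|^2-\|a_-\|^2=\langle\omega_x\rangle=0$. For this input $F_{\rm opt}=1$.

The next section proves Result 1 by constructing the fields.

## Magnetic holograms and helicity

### Fields with prescribed rays

We prescribe the wave and read off the field, an idea used for zero modes by Loss and Yau [16]. The expansion is of WKB type [17], and its error is bounded below.

By scaling we may take $k=1$. Choose a smooth unit vector field $\boldsymbol n$ with $n_z>0$, a real function $\tau$ and an auxiliary potential $\boldsymbol A_1$, and set

$$e\boldsymbol A=\nabla\tau-\boldsymbol n+e\boldsymbol A_1 . \tag{8}$$

For each helicity define

$$D=h\boldsymbol\sigma\cdot(-i\nabla-e\boldsymbol A_1),\qquad Q=\tfrac12(1-h\boldsymbol\sigma\cdot\boldsymbol n),\qquad W=h\boldsymbol\sigma\cdot(\nabla\tau-\boldsymbol n).$$

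Then $hK=D-W$ and $e^{-i\tau}(hK-1)e^{i\tau}=D-2Q$. The projector $Q$ annihilates $\psi_0=u\,\xi_h(\boldsymbol n)$ for any scalar amplitude $u$.

Differentiating (3) gives, for both helicities,

$$\xi_h^\dagger\,h\boldsymbol\sigma\cdot(-i\nabla)\xi_h=-\tfrac i2\nabla\cdot\boldsymbol n+h\Lambda,\qquad \Lambda=\frac{{\rm Im}\,[(\partial_x-i\partial_y)\zeta-\bar\zeta\,\partial_z\zeta]}{1+|\zeta|^2}.$$

The condition $(1-Q)D\psi_0=0$ is therefore the transport equation

$$\boldsymbol n\cdot\nabla u+\tfrac12(\nabla\cdot\boldsymbol n)\,u=i\,(e\,\boldsymbol n\cdot\boldsymbol A_1-h\Lambda)\,u . \tag{9}$$

Both helicities follow the flow lines of $\boldsymbol n$, and they acquire opposite phases from $\Lambda$. The current $|u|^2\boldsymbol n$ is conserved, so transport from one cross-section to another is unitary.

### Lenses, helical plates and drifts

Let $R$ be a large length and $\boldsymbol X=(\boldsymbol X_\perp,Z)=\boldsymbol x/R$. The device consists of an entrance lens, a sequence of plates and drifts, and an exit lens, stacked along $z$. Between the lenses $\tau=z$. Outside the plates $\boldsymbol A_1=0$.

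*Lenses.* Let $c(Z)$ be smooth, equal to $1$ up to and near $Z=-2$, and equal to $0$ near and beyond $Z=-1$. For $Z\le-1$ take

$$\boldsymbol n\propto(c\,\boldsymbol X_\perp/Z,\;1),\qquad \tau=-c\,r+(1-c)z .$$

The potential (8) vanishes for $Z\le-2$, where the rays converge toward the origin. It also vanishes near $Z=-1$, where they are parallel to the axis.

The ray equation is linear in $\boldsymbol X_\perp$. A ray arriving in direction $\boldsymbol\omega$ thus leaves at $\boldsymbol X_\perp=-{\rm const}\cdot\boldsymbol\omega_\perp/\omega_z$, which maps the open forward hemisphere diffeomorphically onto the plane. Since $\zeta$ is $x+iy$ times a real, axially symmetric function, $\Lambda=0$. The lens therefore defines a helicity-independent unitary map $\mathcal L_{\rm in}$ from the components $a_h$ to functions of $\boldsymbol X_\perp$.

The exit lens $\mathcal L_{\rm out}$ is its mirror image. Behind it the rays diverge from an axial point $z_0\boldsymbol e_z$, and $\tau=z_0+|\boldsymbol x-z_0\boldsymbol e_z|$.

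*Helical plates.* In a slab $0\le Z\le\delta$, with $Z$ measured from its front face, take

$$\boldsymbol n=(\sin\vartheta\cos\gamma,\ \sin\vartheta\sin\gamma,\ \cos\vartheta),\qquad \vartheta=\vartheta_0(\boldsymbol X_\perp)\,\lambda(Z/\delta),\qquad\gamma=\gamma(Z/\delta). \tag{10}$$

Here $0\le\lambda\le1$ is a smooth bump supported in $(0,1)$. The azimuth $\gamma$ changes by $2\pi N$, and it varies only where $\lambda=1$. We also take

$$e\boldsymbol A_1=\frac{\beta(\boldsymbol X_\perp)\,\lambda(Z/\delta)}{R\,\delta\int_0^1\lambda}\,\boldsymbol e_z .$$

The real functions $\beta$ and $\vartheta_0$ are smooth and compactly supported, with $0\le\vartheta_0<\pi/2$. The resulting transport operator does not depend on $R$.

The ray slopes and their transverse derivatives are bounded independently of $\delta$. The ray map and its derivative therefore differ from the identity by $O(\delta)$, and the first term of $\Lambda$ contributes a phase $O(\delta)$.

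For the second term, the path element is $dz\,(1+|\zeta|^2)/(1-|\zeta|^2)$ and $\zeta=e^{i\gamma}\tan(\vartheta/2)$. It contributes the phase

$$h\int\frac{|\zeta|^2}{1-|\zeta|^2}\,d\gamma=h\pi N(\sec\vartheta_0-1)+O(\delta).$$

As $\delta\to0$, the plate operator thus converges strongly to multiplication by

$$e^{i(\beta+h\chi)},\qquad \chi=\pi N(\sec\vartheta_0-1). \tag{11}$$

The phase $\chi$ combines a Zeeman phase with a geometric phase like that of light in a coiled fibre [18].

*Drifts.* A drift is a field-free section of length $R^2$ with $\boldsymbol n=\boldsymbol e_z$. We assign to it the Fresnel operator $e^{i\Delta/2}$, where $\Delta$ is the Laplacian in $\boldsymbol X_\perp$.

### Combination of the elements

Phase masks and Fourier transforms are known to be universal in scalar optics [19,20]. We need the corresponding statement for two helicities that share the same drifts.

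Let $\mathcal G$ be the set of unitary operators on $L^2(\mathbb R^2)\oplus L^2(\mathbb R^2)$ that are strong limits of finite products of plate and drift operators. It is closed under products and under unitary strong limits. By (11) and dominated convergence, it contains every pair of measurable phase masks, one for each helicity. It also contains the Fourier transform $\mathcal F$ and its inverse $\mathcal F^3$, because

$$e^{i\Delta/2}=-i\,e^{iX_\perp^2/2}\,\mathcal F\,e^{iX_\perp^2/2}.$$

Let $\mathfrak g$ be the set of bounded self-adjoint $Y$ with $e^{itY}\in\mathcal G$ for all real $t$. By the Lie product formulas, $\mathfrak g+i\mathfrak g$ is a linear space closed under commutators. It is also closed under bounded limits in which the operators and their adjoints converge strongly.

Let $P_h$ project onto helicity $h$. The space $\mathfrak g+i\mathfrak g$ contains $P_he^{i\boldsymbol q\cdot\boldsymbol X_\perp}$ and, by Fourier conjugation, the translations $P_he^{\boldsymbol y\cdot\nabla}$. Their commutator is

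$$(1-e^{i\boldsymbol q\cdot\boldsymbol y})\,P_h\,e^{i\boldsymbol q\cdot\boldsymbol X_\perp}e^{\boldsymbol y\cdot\nabla}.$$

The prefactor is nonzero on a dense set, so by continuity the space contains every $P_he^{i\boldsymbol q\cdot\boldsymbol X_\perp}e^{\boldsymbol y\cdot\nabla}$. Integrating these against Schwartz functions of $(\boldsymbol q,\boldsymbol y)$ gives all operators with Schwartz kernels in helicity $h$. Norm limits then give all operators of finite rank.

On a finite-dimensional subspace, any unitary operator agrees with some $e^{iY}$ with $Y$ self-adjoint and of finite rank. Hence $\mathcal G$ contains every pair of unitary operators, and in particular $\mathcal L_{\rm out}^{-1}U\mathcal L_{\rm in}^{-1}$.

It remains to show that the true scattering matrix reproduces any given finite product of these elements.

### Passage to exact solutions

Fix such a product, including the thicknesses $\delta$. By linearity and density, it suffices to treat finitely many inputs of definite helicity that are smooth and compactly supported in the open forward hemisphere.

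For each input, start from $u=-a_h(\boldsymbol n)/r$ and continue $u$ through the lenses and plates by (9). In a drift write $u=R^{-1}w(\boldsymbol X_\perp,s)$, where $s\in[0,1]$ is the distance travelled divided by $R^2$.

We take $w$ to be $e^{i\tilde s(s)\Delta/2}w(\cdot,0)$ times a wide smooth cutoff. Here $\tilde s$ runs smoothly from 0 to 1, is constant near both ends, and has $\tilde s'-1$ small in $L^2$. For any $\varepsilon_1>0$ we can arrange in this way that

$$\|(i\partial_s+\tfrac12\Delta)w\|_{L^2(d^2X\,ds)}<\varepsilon_1,\qquad \|w(\cdot,1)-e^{i\Delta/2}w(\cdot,0)\|<\varepsilon_1 . \tag{12}$$

The spinor $\psi_0=u\xi_h(\boldsymbol n)$ is now smooth everywhere and has bounded support inside the device. We multiply (8) by a smooth cutoff in $\boldsymbol X_\perp$ that equals 1 on these supports. This makes $\boldsymbol A$ a magnetic aperture, the same one for all inputs. Call the transported output $a_{\rm out}$. It differs from the output of the ideal product by at most $\varepsilon_1$ per drift.

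To control the error, including all reflections, we use the auxiliary unitary evolution $i\partial_t\Psi=hK\Psi$. Let $\Gamma$ be a normalized function whose Fourier transform is smooth and supported in $(-1,1)$. Put

$$\Phi(\tau)=R^{-1}e^{i\tau}\,\Gamma(\tau/R^2),\qquad\Phi_0=-i\Phi',\qquad\psi_1=\tfrac12QD\psi_0,$$

$$\Psi=\Phi_0(\tau-t)\,\psi_0+\Phi(\tau-t)\,\psi_1 .$$

Using $h\boldsymbol\sigma\cdot\nabla\tau-1=W-2Q$, $Q\psi_0=0$ and $Q\psi_1=\psi_1$, one finds the exact residual

$$(hK-i\partial_t)\Psi=\Phi_0(1-Q)D\psi_0+\Phi\,D\psi_1+W\big[(-i\Phi_0'-\Phi_0)\psi_0+(\Phi_0-\Phi)\psi_1\big]. \tag{13}$$

We estimate the time integral of its $L^2$ norm. If $v(\boldsymbol x)$ is supported where $\tau$ varies by at most $R^2$, the rapid decay of $\Gamma$ gives

$$\int\|\Phi(\tau-t)\,v\|\,dt\le CR\,\|v\| ,$$

with $C$ depending only on $\Gamma$. For the envelopes $\Phi_0-\Phi$ and $-i\Phi_0'-\Phi_0$, the bound has an extra factor $R^{-2}$. There are three kinds of region.

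1. In a lens or plate, $(1-Q)D\psi_0=0$. The volume is $O(R^3)$, $\psi_0=O(R^{-1})$, and each application of $D$ gives a factor $R^{-1}$. Thus $\|D\psi_1\|=O(R^{-3/2})$ and $\|W\psi_0\|+\|W\psi_1\|=O(R^{1/2})$. The contribution is $O(R^{-1/2})$.

2. Outside the device, $W=0$ and $(1-Q)D\psi_0=0$. Also $|D\psi_1|=O(r^{-3})$, where $r\ge2R$ is the distance to the relevant focus. Divide this region into shells of thickness $R^2$. The norm of $D\psi_1$ is $O(R^{-3/2})$ on the innermost shell and $O(j^{-2}R^{-3})$ on the $j$-th shell after it. The contribution is again $O(R^{-1/2})$.

3. In a drift, $W=0$ and (13) equals
$$\Phi\,(-i\partial_z-\tfrac12\nabla_\perp^2)\psi_0-i(\Phi_0-\Phi)\partial_z\psi_0+i\Phi\,\partial_z\psi_1 .$$
The three spatial factors have norms at most $\varepsilon_1/R$, $O(R^{-1})$ and $O(R^{-2})$. The contribution is at most $C\varepsilon_1+O(R^{-1})$.

With $N_d$ drifts, the total is at most $\varepsilon_2=CN_d\varepsilon_1+O(R^{-1/2})$. By Duhamel's formula, $\Psi$ stays within $\varepsilon_2$ of the exact solution that has the same limit as $t\to-\infty$.

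That limit is the incoming packet $-\Phi_0(-r-t)\,a(-\hat{\boldsymbol x})/r$. The exact solution is therefore the superposition of the waves (2) at wave numbers $\kappa$, weighted by the Fourier transform $\hat\Phi_0(\kappa)$. As $t\to+\infty$, its component at $\kappa$ has amplitude $S(\kappa)a$. In the same limit, $\Psi$ approaches $\Phi_0(r+z_0(1-\hat x_z)-t)\,a_{\rm out}(\hat{\boldsymbol x})/r$ in norm. Plancherel's theorem gives

$$\int|\hat\Phi_0(\kappa)|^2\,\big\|S(\kappa)a-e^{i\kappa z_0(1-\omega_z)}a_{\rm out}\big\|^2\,d\kappa\le\varepsilon_2^2 . \tag{14}$$

The weight is supported in $|\kappa-1|<R^{-2}$, and its integral tends to 1.

Now choose $\varepsilon_1$ small and then $R$ large, and sum (14) over the inputs. There must be one value of $\kappa$ at which all the errors are as small as we wish. Rescaling the field moves this $\kappa$ to the prescribed $k$, with $d=\kappa z_0/k$. This proves Result 1.

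### Selection on $J_z$ by a helical plate

For the spinor vortex, one plate between the two lenses is enough. Let $\varphi$ be the azimuth in the plate and $\theta$ the exit angle that belongs to a given radius. Let $\varphi'\in[0,2\pi)$ equal $\varphi\mp\pi/2$ modulo $2\pi$. Take a single turn, $N=-1$, and

$$\sec\vartheta_0=1+\frac{\varphi'}{2\pi},\qquad \beta=\ell\varphi+\frac{\varphi'}2\mp\frac\theta2 . \tag{15}$$

These functions are smoothed near their jump and the axis, and cut off far from the axis. This changes the output arbitrarily little. In the winding section, the leading part of the field is a transverse helix of strength $(k/|e|)\,|d\gamma/dz|\sin\vartheta_0$. The tilt $\vartheta_0$ rises from $0$ to $60^\circ$ around the axis.

By (11), $\chi=-\varphi'/2$. Comparison with (6) shows that the device maps $f(\xi_++\xi_-)/\sqrt2$ to the spinor vortex $b$, to any accuracy.

An $x$-polarized beam with the same profile has overlap $\int|f|^2\cos(\theta/2)\,d\omega$ with this input. Its limiting fidelity is thus at least $\cos^2(\alpha/2)$, which is $1-10^{-4}$ at $\alpha=20$ mrad. By (5), further plates remove this remainder.

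The same device maps $f\xi_+$ to $\sqrt2\,b_+\xi_+$ and $f\xi_-$ to $\sqrt2\,b_-\xi_-$. Both outputs have $J_z=\ell+\frac12$. An unpolarized mixture of the two helicities is therefore also converted into a beam of definite $J_z$, with arbitrarily small loss.

In this device, field strength times size stays of order $k/|e|$ as $R$ grows. We now show that this order of magnitude is necessary.

## Spin coupling in small apertures

### Mathematical bounds

Write $\sigma_s=\boldsymbol\sigma\cdot\boldsymbol s$ for a unit vector $\boldsymbol s$.

**Result 2.** *Suppose that $\boldsymbol B$ vanishes outside a ball of radius $\rho$, that $|\boldsymbol B|\le B_0$, and that $\mu=|e|B_0\rho/k<1$. Then, for every $\boldsymbol s$,*

$$\|[\sigma_s,S]\|\le\Theta,\qquad\Theta=\frac{2\mu}{1-\mu}\Big(1+\frac{\pi}{4k\rho}\Big). \tag{16}$$

No bound on field gradients is assumed, so arbitrarily fine magnetic patterns are covered. Semiclassically, a spin that crosses the ball along a field line precesses by $2\mu$, which matches the leading term.

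As in the Larmor clock [21], the precession is limited by the time spent in the field. The difficulty is to exclude resonances that could make this time long. We do so with a virial identity, a tool applied to magnetic Dirac operators in [22], and an argument modelled on Wigner's causality inequality [23].

Centre the ball at the origin. Its exterior is simply connected, so we can choose a gauge in which $\boldsymbol A=0$ there. Let $a$ be smooth and normalized, let $\psi$ be the solution (2), and put

$$I(r)=\int_{|\boldsymbol x|<r}|\psi|^2 .$$

The spinor $K\psi/k$ is also a solution, with normalized input $(\boldsymbol\sigma\cdot\boldsymbol\omega)a$. Let $M$ be the larger of the values of $I(\rho)$ for $\psi$ and for $K\psi/k$.

For $r>\rho$, regard $v=r\psi$ as a function of $r$ with values in $L^2$ of the unit sphere. It satisfies $v''+k^2v=\boldsymbol L^2v/r^2$, where $\boldsymbol L$ is the orbital angular momentum. The quantity

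$$\mathcal E(r)=\|v'\|^2+k^2\|v\|^2-\|\boldsymbol Lv\|^2/r^2$$

has derivative $2\|\boldsymbol Lv\|^2/r^3\ge0$. By (2) it tends to $4k^2$, so $\mathcal E\le4k^2$.

Next let $G=i\boldsymbol x\cdot\boldsymbol\Pi$ and $V=e\,\boldsymbol\sigma\cdot(\boldsymbol x\times\boldsymbol B)$, so that $\|V\|\le k\mu$. From $[\Pi_i,\Pi_j]=ie\,\epsilon_{ijl}B_l$ one obtains $[K,G]=K-V$. Hence

$$(K^2-k^2)G\psi=(2k^2-KV-VK)\psi .$$

Multiply by $\psi^\dagger$ and integrate over $|\boldsymbol x|<r$. On the boundary $rG\psi=rv'-v$, so Green's formula turns the left side into

$$\langle v',rv'-v\rangle-\langle v,rv''\rangle=r\mathcal E-\langle v',v\rangle .$$

Since $I''=2\,{\rm Re}\langle v',v\rangle$, the real part gives

$$I''+4k^2I=2r\mathcal E+4\,{\rm Re}\!\int(K\psi)^\dagger V\psi\;\le\;8k^2r+4k^2\mu M . \tag{17}$$

Multiply (17) by $\sin 2k(r-\rho)$ and integrate from $\rho$ to $\rho+\pi/2k$. The left side becomes $2k[I(\rho)+I(\rho+\pi/2k)]$, which is at least $4kI(\rho)$. Therefore

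$$I(\rho)\le2\rho+\frac{\pi}{2k}+\mu M .$$

The same inequality holds for $K\psi/k$, because applying $K/k$ twice returns $\psi$. We conclude that

$$M\le M_0=\frac{2\rho+\pi/2k}{1-\mu}. \tag{18}$$

It remains to relate this to the spin. Equation (1) gives

$$(K^2-k^2)\sigma_s\psi=-2ie\,\boldsymbol\sigma\cdot(\boldsymbol B\times\boldsymbol s)\,\psi .$$

Pair this with a second solution $\tilde\psi$, whose input $\tilde a$ is smooth and normalized. Green's formula and (2) yield

$$k\,\langle\tilde a,(S^\dagger\sigma_sS-\sigma_s)a\rangle=e\int\tilde\psi^\dagger\,\boldsymbol\sigma\cdot(\boldsymbol B\times\boldsymbol s)\,\psi . \tag{19}$$

By (18), the modulus of the right side is at most $|e|B_0M_0=k\Theta$. Smooth inputs are dense and $S$ is unitary, so Result 2 follows.

### Spinor vortices and polarizers in a TEM

Take any input that is uniformly polarized along some axis $\boldsymbol s$. It may have been shaped by any scalar hologram. The spin-flipped part of the output is $-\frac12[\sigma_s,S]a$, so the flip probability satisfies $p\le\Theta^2/4$.

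The spinor vortex (6) has $\langle\boldsymbol\sigma\rangle=0$, so half of its norm squared lies in each eigenspace of $\sigma_s$. It follows that

$$F\le\tfrac12\big(\sqrt{1-p}+\sqrt p\big)^2\le\tfrac12(1+\Theta). \tag{20}$$

One may instead discard electrons, for instance by selecting one diffraction order. Suppose that a spin-independent filter leaves exactly the state (6), with probability $\eta$. A filter cannot increase the flipped part, so $\eta/2\le p$ and

$$\eta\le\Theta^2/2 . \tag{21}$$

Result 2 also limits magnetic polarizers. Let the input density operator $\varrho$ commute with $\boldsymbol\sigma$, and let $0\le Y\le1$ describe a spin-independent selection. The transmission $\mathcal T$ and polarization $\mathcal P$ are given by

$$\mathcal T={\rm tr}(YS\varrho S^\dagger),\qquad \mathcal P\mathcal T={\rm tr}(Y\sigma_sS\varrho S^\dagger).$$

For $\boldsymbol s'\perp\boldsymbol s$, the operator $S'=\sigma_{s'}S\sigma_{s'}$ gives the same $\mathcal T$ and the opposite $\mathcal P$. It also satisfies $\|S-S'\|\le\Theta$. Thus

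$$2\mathcal P\mathcal T={\rm tr}\big[Y\sigma_s(S-S')\varrho S^\dagger\big]+{\rm tr}\big[Y\sigma_sS'\varrho(S-S')^\dagger\big].$$

By the Cauchy–Schwarz inequality and $Y^2\le Y$, each term has modulus at most $\Theta\sqrt{\mathcal T}$. The figure of merit therefore obeys

$$\mathcal P^2\mathcal T\le\Theta^2 . \tag{22}$$

At 200 keV, $k/|e|=1.65\times10^{-3}$ T m. For $B_0=2$ T and $\rho=5$ µm one finds $\Theta=0.0122$. Whatever the field pattern, this gives

$$F<0.507,\qquad \eta<7.5\times10^{-5},\qquad \mathcal P^2\mathcal T<1.5\times10^{-4}.$$

Lossless production of the spinor vortex from a uniformly polarized beam requires $p=\frac12$. For $k\rho\gg1$ this means $\mu\ge0.41$. At 200 keV and 2 T, the field region must then have a radius of more than 0.3 mm.

## Conclusions

The magnetic aperture problem left open in [6] has been solved within the Dirac theory. Up to a shift of focus, static magnetic fields approximate exactly those unitary transformations of forward beams that conserve helicity. The optimal fidelity for any input and target is given by (5).

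For the spinor vortex, the outcome depends on the incident polarization. A longitudinally polarized paraxial beam cannot be converted by any magnetic field. A transversely polarized beam can be converted with arbitrarily small loss, and the single helical plate (15) comes within $\alpha^2/4$ of unit fidelity. In either case, appreciable spin control requires the product of field and size to be comparable to $k/|e|$. This excludes efficient micrometre-sized apertures at TEM energies and field strengths of a few tesla.

The construction is an existence proof and not an engineering design. It uses free or magnetization currents inside the beam, and for a general transformation we have not bounded the number of plates. Result 2 assumes a confined field, so any stray field must be included in the ball. Electric fields and the anomalous magnetic moment, both omitted here, break helicity conservation. They are the natural means of going beyond (5), as in the Wien filter of [8].
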